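\documentclass[11pt]{amsart}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Sl}{\mathcal S_\lambda}
\newcommand{\Nl}{\mathcal N_\lambda}

\begin{document}

\title[Groundstates by direct minimisation]{Groundstates to a class of nonlinear Schr\"odinger-Poisson systems by direct minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dutko, Mercuri and Tyler on positive groundstates of
\[
-\Delta u+u+\lambda^2\Big(\frac1{4\pi|x|}\star\rho u^2\Big)\rho(x)u=|u|^{q-1}u,\qquad x\in\R^3,
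\]
where $q\in[3,5)$, $\lambda$ is large, and $\rho\ge0$ vanishes on a region and has a sublevel set of finite measure. On every distant unit cube the Coulomb term forces the nonlinearity to be dominated by the quadratic part of the energy. The Nehari inequality therefore passes to weak limits, and the direct method applies. Neither Palais-Smale sequences nor Brezis-Lieb splittings are needed. The same argument covers coercive $\rho$, and shows that the groundstate is a mountain-pass solution also for $q=3$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent We consider the equation
\begin{equation}\label{E}\tag{$\mathcal E$}
-\Delta u+u+\lambda^2\rho(x)\phi_u u=|u|^{q-1}u\quad\text{in }\R^3,\qquad
\phi_u(x)=\int_{\R^3}\frac{\rho(y)u^2(y)}{4\pi|x-y|}\dif y,
\end{equation}
which is the Schr\"odinger-Poisson system written for the single unknown $u$. Throughout, $\lambda>0$, $q\in[3,5)$, and $\rho\in L^\infty_{\rm loc}(\R^3)$ is nonnegative. Two hypotheses on the weight are of interest, called the \emph{vanishing} and the \emph{coercive} case:
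\begin{itemize}
\item[$(\rho_1)$] $\rho^{-1}(0)$ contains a ball, and $|\{\rho\le\overline M\}|<\infty$ for some $\overline M>0$;
\item[$(\rho_2)$] $|\{\rho\le M\}|<\infty$ for all $M>0$.
\end{itemize}

We write $p=q+1\in[4,6)$, denote the norm of $L^s(\R^3)$ by $|\cdot|_s$, and set
\[
\|u\|_A^2=\int_A(|\nabla u|^2+u^2),\qquad \|u\|=\|u\|_{\R^3},\qquad D(u)=\int_{\R^3}\rho\phi_uu^2\in[0,\infty].
\]
The energy space is $E(\R^3)=\{u\in H^1(\R^3):D(u)<\infty\}$, normed by $(\|u\|^2+\lambda\sqrt{4\pi D(u)})^{1/2}$; see \cite{RuizARMA,BM,MMV}. By a solution of \eqref{E} we mean a critical point in this space of the $C^1$ functional
\[
I_\lambda(u)=\frac12\|u\|^2+\frac{\lambda^2}4D(u)-\frac1p|u|_p^p .
\]
A \emph{groundstate} is a nontrivial solution whose energy is least among all nontrivial solutions. A \emph{mountain-pass solution} is a solution at the level
\[
c_\lambda=\inf_{\gamma\in\Gamma_\lambda}\max_{t\in[0,1]}I_\lambda(\gamma(t)),\qquad
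\Gamma_\lambda=\{\gamma\in C([0,1];E(\R^3)):\gamma(0)=0,\ I_\lambda(\gamma(1))<0\}.
\]

Hypotheses $(\rho_1)$ and $(\rho_2)$ originate in the work of Bartsch and Wang \cite{BW} on the local Schr\"odinger equation. For \eqref{E}, constant weights were studied by Ruiz \cite{RuizJFA}, and nonradial ones by Cerami and Vaira \cite{CV} and by Mercuri and Tyler \cite{MT}, among others. Jiang and Zhou \cite{JZ} treated a steep well placed in the linear term.

The closest work to ours is that of Dutko, Mercuri and Tyler \cite{DMT}, who proved that groundstates exist under $(\rho_1)$ for large $\lambda$. The difficulty is that $\rho$ may be bounded, in which case $E(\R^3)=H^1(\R^3)$ does not embed compactly in $L^p(\R^3)$. Their proof, the only one we know of, bounds Palais-Smale sequences uniformly in $\lambda$ and uses a Coulomb-Sobolev inequality to find a nonzero weak limit. It then splits the energy by the local and nonlocal Brezis-Lieb lemmas and estimates the remainder. For $q=3$ it needs a further argument, based on Ekeland's principle. Our purpose is to replace all these steps by one estimate on unit cubes.

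\subsection{Main Results}
The first statement contains \cite[Theorem 1.1]{DMT}.

\begin{theorem}[{\bf Groundstates under $(\rho_1)$}]\label{thm1}
Let $q\in[3,5)$ and let $\rho\in L^\infty_{\rm loc}(\R^3)$ be nonnegative and satisfy $(\rho_1)$. There is $\lambda_*>0$ such that, for all $\lambda\ge\lambda_*$, equation \eqref{E} has a positive groundstate $u\in E(\R^3)$, and $u$ is a mountain-pass solution. If $\rho$ vanishes on a ball of radius $r$, one can take $\lambda_*=C(q,r)/\overline M$.
\end{theorem}

In \cite{DMT} the mountain-pass property is obtained for $q>3$ and left open for $q=3$.

The threshold is denoted there by $\lambda_*(q,\overline M)$, the weight $\rho$ being fixed. It depends also on the zero set of $\rho$, through the test function chosen in the proof of \cite[Lemma 3.2]{DMT}. This dependence is unavoidable: we show in Appendix A that the theorem would be false, for each $q$, with a threshold common to all weights having the same $\overline M$.

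To prove Theorem \ref{thm1} we minimise a weakly lower semicontinuous functional over the nonzero functions satisfying
\[
\|u\|^2+\lambda^2D(u)\le|u|_p^p .
\]
The only obstacle to passing to a weak limit here is the tail of $|u|_p^p$. We do not show that this tail is small. We show that it is at most the tail of $\|u\|^2$, so that both can be deleted before taking the limit.

The ingredients have well-known antecedents. Summing Sobolev's inequality over cubes is the device behind the vanishing lemma of P.-L. Lions \cite[Lemma I.1]{Lions}. Splitting an integral according to the size of $\rho$ comes from \cite{BW} and is also used in \cite{DMT}. A bound on the local mass by the Coulomb energy appears in \cite[Proposition 2.3]{MMV}. Domination of the nonlinearity outside a bounded set is the idea of the penalisation of del Pino and Felmer \cite{dPF}, although here the equation is not modified. Lemma \ref{nehari} is the standard Nehari argument, see \cite{Rab} and \cite[Chapter 4]{Willem}; Du and Xu \cite[Section 3]{DX} use it, cubic case included, for a planar system with compact embeddings.

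The same minimisation gives \cite[Theorem 1.2]{DMT}, with the addition that the groundstate and mountain-pass levels agree for $q=3$.

\begin{theorem}[{\bf Groundstates under $(\rho_2)$}]\label{thm2}
Let $q\in[3,5)$ and let $\rho\in L^\infty_{\rm loc}(\R^3)$ be nonnegative and satisfy $(\rho_2)$. For every $\lambda>0$, equation \eqref{E} has a positive groundstate in $E(\R^3)$ which is a mountain-pass solution.
\end{theorem}

The results of \cite{DMT} on $q<3$ and on multiplicity are not considered here.

\subsection{Outline}
Section \ref{prelim} reduces the problem to a minimisation, for an arbitrary weight. Section \ref{vanishing} contains the estimate on cubes and the proof of Theorem \ref{thm1}, and Section \ref{coercive} the proof of Theorem \ref{thm2}. Appendix A concerns the threshold and is not used in either proof.

\section{Preliminaries}\label{prelim}

\subsection{Functional setting}
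Let
\[
\langle f,g\rangle=\int_{\R^3}\int_{\R^3}\frac{f(x)g(y)}{4\pi|x-y|}\dif x\dif y,
\]
so that $D(u)=\langle\rho u^2,\rho u^2\rangle$. On functions with $\langle|f|,|f|\rangle<\infty$ this form is positive semidefinite and obeys the Cauchy-Schwarz inequality \cite[Theorem 9.8]{LL}. Hence, for $u,v\in E(\R^3)$, the function $D(su+tv)$ is a polynomial in $(s,t)$: its coefficients are bounded by multiples of $\langle f,f\rangle<\infty$, where $f=\rho(u^2+v^2)$.

By a \emph{cube} we always mean a set $Q=z+(0,1)^3$ with $z\in\Z^3$. Fix a Sobolev constant $\sigma=\sigma(q)$ such that $\|u\|_{L^p(Q)}\le\sigma\|u\|_Q$ on every cube, and define $\delta=\delta(q)>0$ by $\sigma^2\delta^{p-2}=\frac12$. Then, for $u\in H^1(\R^3)$,
\begin{equation}\label{small}
\|u\|_{L^p(Q)}\le\delta\quad\Longrightarrow\quad\int_Q|u|^p\le\delta^{p-2}\|u\|^2_{L^p(Q)}\le\frac12\|u\|_Q^2 .
\end{equation}

\subsection{Regularity and positivity}
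We use the classical Harnack inequality \cite{Serrin,Stamp} in the following form. Let $s>3/2$, $V\in L^s(B_{4R})$, and let $u\in H^1(B_{4R})$ be a nonnegative weak solution of $-\Delta u+Vu=0$. Then $u$ is continuous and
\begin{equation}\label{harnack}
\sup_{B_R}u\le H\inf_{B_R}u,
\end{equation}
where $H$ depends only on $R$, $s$ and an upper bound for $\|V\|_{L^s(B_{4R})}$.

\begin{lemma}[{\bf Positivity}]\label{pos}
A nontrivial nonnegative solution $u\in E(\R^3)$ of \eqref{E} is continuous and everywhere positive.
\end{lemma}

\begin{proof}
The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} states that $\langle g,g\rangle\le C|g|_{6/5}^2$. Thus $\int\phi_ug=\langle\rho u^2,g\rangle\le CD(u)^{1/2}|g|_{6/5}$ for $g\ge0$, and by duality $|\phi_u|_6\le CD(u)^{1/2}$. Since also $u\in L^6(\R^3)$, we have
\begin{equation}\label{V}
V:=1+\lambda^2\rho\phi_u-u^{q-1}\in L^s_{\rm loc}(\R^3),\qquad s=\frac6{q-1}\in\Big(\frac32,3\Big].
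\end{equation}
As $-\Delta u+Vu=0$, it remains to apply \eqref{harnack} on large balls.
\end{proof}

\subsection{Min-max setting}
Define
\begin{align*}
G_\lambda(u)&=I_\lambda'(u)u=\|u\|^2+\lambda^2D(u)-|u|_p^p,\\
J(u)&=I_\lambda(u)-\frac14G_\lambda(u)=\frac14\|u\|^2+\Big(\frac14-\frac1p\Big)|u|_p^p .
\end{align*}
Note that $J$ involves neither $\lambda$ nor $\rho$. Since $p\ge4$, it is weakly lower semicontinuous on $H^1(\R^3)$ and $J(u)\ge\frac14\|u\|^2$. We set
\[
\Sl=\{u\in E(\R^3)\setminus\{0\}:G_\lambda(u)\le0\},\qquad
\Nl=\{u\in\Sl:G_\lambda(u)=0\},\qquad m_\lambda=\inf_{\Sl}J .
\]
Every $u\in\Sl$ satisfies
\begin{equation}\label{heavy}
\|u\|_{L^p(Q)}>\delta\quad\text{for some cube }Q,\qquad\text{and hence}\qquad\|u\|>\delta/\sigma .
\end{equation}
Indeed, otherwise summing \eqref{small} over all cubes would give $G_\lambda(u)\ge\frac12\|u\|^2>0$.

\begin{lemma}[{\bf Minimisers are groundstates}]\label{nehari}
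If $\Sl\ne\emptyset$, then $c_\lambda=m_\lambda=\inf_{\Nl}I_\lambda>0$. Any minimiser of $J$ on $\Sl$ belongs to $\Nl$, and is both a groundstate and a mountain-pass solution.
\end{lemma}

\begin{proof}
If $G_\lambda(u)<0$, then $tu\in\Nl$ for some $t\in(0,1)$, because $G_\lambda(tu)>0$ for small $t>0$; moreover $J(tu)<J(u)$. So minimisers lie in $\Nl$. As $J=I_\lambda$ on $\Nl$, we get $m_\lambda=\inf_{\Nl}I_\lambda$, which is positive by \eqref{heavy}.

For $u\in\Nl$ put $a=\|u\|^2>0$ and $b=\lambda^2D(u)\ge0$, so that $|u|_p^p=a+b$. Then
\[
\frac{\mathrm d}{\mathrm dt}I_\lambda(tu)=a(t-t^{p-1})+b(t^3-t^{p-1}).
\]
Thus $I_\lambda(tu)$ is maximal at $t=1$ and tends to $-\infty$ as $t\to\infty$, also when $p=4$. This gives $c_\lambda\le m_\lambda$. Conversely, if $\gamma\in\Gamma_\lambda$, then $G_\lambda=4(I_\lambda-J)<0$ at $\gamma(1)$. Let $t_0=\inf\{t:G_\lambda(\gamma(t))<0\}$. By \eqref{heavy} and continuity, $\|\gamma(t_0)\|\ge\delta/\sigma$, so $t_0>0$ and $G_\lambda(\gamma(t_0))=0$. Hence $\gamma$ meets $\Nl$, and $c_\lambda\ge m_\lambda$.

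Finally, let $u$ be a minimiser and $v\in E(\R^3)$. The functions $i(s,t)=I_\lambda(su+tv)$ and $g(s,t)=G_\lambda(su+tv)$ are $C^1$ on $\R^2$, and $(1,0)$ is a local minimum of $i$ on $\{g=0\}$. At this point
\[
\partial_sg=(2-p)a+(4-p)b<0,\qquad\partial_si=G_\lambda(u)=0 .
\]
So $\nabla i=\mu\nabla g$ there for some Lagrange multiplier $\mu$, and $\mu=0$. Therefore $I_\lambda'(u)v=\partial_ti(1,0)=0$, and $u$ is a solution at the level $c_\lambda$. It is a groundstate because $\Nl$ contains all nontrivial solutions.
\end{proof}

\section{The case of $\rho$ vanishing on a region}\label{vanishing}

\noindent For a positive integer $k$ let $\Omega_k=(-k,k)^3$.

\begin{lemma}[{\bf Smallness on distant cubes}]\label{cubes}
For every $K>0$ there is $\Lambda=\Lambda(q,K)>0$ with the following property. If $|\{\rho\le M\}|<\infty$ and $\lambda M\ge\Lambda$, then there is $k_0$ such that
\[
\|u\|_{L^p(Q)}\le\delta\qquad\text{for all }u\in\Sl\text{ with }J(u)\le K\text{ and all cubes }Q\not\subset\Omega_{k_0}.
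\]
\end{lemma}

\begin{proof}
The constants below depend only on $q$ and $K$. Since $\|u\|^2\le4K$, Sobolev's inequality gives $|u|_6\le C$ and $\lambda^2D(u)\le|u|_p^p\le C$. A cube has diameter $\sqrt3$, so
\[
\Big(\int_Q\rho u^2\Big)^2\le4\pi\sqrt3\,D(u)\le\frac C{\lambda^2}.
\]
Let $Z=\{\rho\le M\}$. Integrating separately over $Q\setminus Z$ and $Q\cap Z$, we find
\[
\int_Qu^2\le\frac1M\int_Q\rho u^2+|Q\cap Z|^{2/3}|u|_6^2\le C\Big(\frac1{\lambda M}+|Q\cap Z|^{2/3}\Big).
\]
By H\"older's inequality,
\[
\int_Q|u|^p\le\Big(\int_Qu^2\Big)^{\frac{6-p}4}\Big(\int_Qu^6\Big)^{\frac{p-2}4}\le C_1\Big(\frac1{\lambda M}+|Q\cap Z|^{2/3}\Big)^{\frac{6-p}4}.
\]
Define $\Lambda$ by $C_1(2/\Lambda)^{(6-p)/4}=\delta^p$. As $|Z|<\infty$, only finitely many cubes have $|Q\cap Z|^{2/3}>1/\Lambda$, and we choose $k_0$ so that $\Omega_{k_0}$ contains them.
\end{proof}

\begin{proposition}[{\bf Existence of a minimiser}]\label{min}
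Suppose that $w\in\Sl$, that $|\{\rho\le M\}|<\infty$, and that $\lambda M\ge\Lambda(q,J(w))$. Then \eqref{E} has a positive groundstate which is a mountain-pass solution.
\end{proposition}

\begin{proof}
Take $u_n\in\Sl$ with $J(u_n)\to m_\lambda$ and $J(u_n)\le J(w)$, and let $k_0$ be given by Lemma \ref{cubes} with $K=J(w)$. The sequence is bounded in $H^1(\R^3)$. By Rellich's theorem we may assume that $u_n\to u$ weakly in $H^1(\R^3)$, strongly in $L^p_{\rm loc}(\R^3)$, and almost everywhere.

The cube that \eqref{heavy} provides for $u_n$ must lie in $\Omega_{k_0}$. Hence $\|u\|_{L^p(\Omega_{k_0})}\ge\delta$, and $u\ne0$.

Let $k\ge k_0$. Summing \eqref{small} over the cubes outside $\Omega_k$ gives
\[
\int_{\R^3\setminus\Omega_k}|u_n|^p\le\|u_n\|^2_{\R^3\setminus\Omega_k}.
\]
Together with $G_\lambda(u_n)\le0$, this yields
\[
\|u_n\|_{\Omega_k}^2+\lambda^2D(u_n)\le\int_{\Omega_k}|u_n|^p .
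\]
Let $n\to\infty$, using weak lower semicontinuity in the first term, Fatou's lemma on $\R^3\times\R^3$ in the second, and strong convergence on the right. Then let $k\to\infty$. We obtain
\[
\|u\|^2+\lambda^2D(u)\le|u|_p^p .
\]
Thus $u\in\Sl$, and $J(u)\le\liminf J(u_n)=m_\lambda$. So $u$ is a minimiser, and so is $|u|$. Lemmas \ref{nehari} and \ref{pos}, applied to $|u|$, finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\rho$ vanish on $B_r(x_0)$. Multiplying a nonzero test function by a large constant, we get $w_0\in C_c^\infty(B_r)\setminus\{0\}$, depending only on $q$ and $r$, with $\|w_0\|^2\le|w_0|_p^p$. The function $w=w_0(\cdot-x_0)$ has $D(w)=0$, so it belongs to $\Sl$ for every $\lambda$. Proposition \ref{min} therefore applies for all
\[
\lambda\ge\lambda_*:=\Lambda(q,J(w_0))/\overline M .\eqno\qed
\]

\begin{remark}[{\bf On the sublevel set}]
The proof uses only that $|Q\cap\{\rho\le\overline M\}|\to0$ as $Q$ moves to infinity, so the sublevel set may have infinite measure. For conditions of this kind in the local equation, see \cite{BPW}.
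\end{remark}

\section{The case of coercive $\rho$}\label{coercive}

\subsection{Proof of Theorem \ref{thm2}}
Fix $v\in C_c^\infty(B_1)\setminus\{0\}$ and let $v_t(x)=t^2v(tx)$ for $t\ge1$. If $\rho\le L$ a.e.\ on $B_1$, a change of variables gives
\begin{equation}\label{scale}
G_\lambda(v_t)\le t^3\big(\|v\|^2+\lambda^2L^2\langle v^2,v^2\rangle\big)-t^{2p-3}|v|_p^p .
\end{equation}
Since $2p-3>3$, we have $w=v_t\in\Sl$ for $t$ large. By $(\rho_2)$, Proposition \ref{min} applies with $M=\Lambda(q,J(w))/\lambda$. \qed

\section*{Appendix A: The threshold depends on the zero set}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent We use the familiar fact that a minimum is not attained when translation to infinity lowers the energy; compare \cite{CV}. The point to check is that a small hole in the weight does not prevent this.

\begin{proposition}[{\bf Nonexistence for a small zero set}]
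Let $q\in[3,5)$, $\overline M>0$ and $\lambda>0$ be arbitrary. There is a bounded nonnegative $\rho$, satisfying $(\rho_1)$ with this $\overline M$, for which $I_\lambda$ has no minimiser on $\Nl$ and \eqref{E} has no mountain-pass solution.
\end{proposition}

\begin{proof}
For $\varepsilon\in(0,1)$ take
\[
\rho=2\overline M\,(1+\chi_{B_1}-2\chi_{B_\varepsilon}).
\]
Then $\{\rho\le\overline M\}=\rho^{-1}(0)=B_\varepsilon$, so $(\rho_1)$ holds. By \eqref{scale} with $L=4\overline M$, the set $\Sl$ is nonempty and $m_\lambda$ is bounded independently of $\varepsilon$. By Lemma \ref{nehari}, it suffices to show that $J$ has no minimiser on $\Sl$ when $\varepsilon$ is small.

Suppose that $u$ is a minimiser. Replacing it by $|u|$, we may assume that it is a positive solution. Both $\|u\|$ and $D(u)$ are bounded independently of $\varepsilon$, and hence so is the norm in $L^s(B_4)$ of the potential \eqref{V}. Thus \eqref{harnack} holds on $B_1$ with $H$ independent of $\varepsilon$.

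For every $y\in\R^3$,
\begin{equation}\label{kernel}
\int_{B_\varepsilon}\frac{\dif x}{|x-y|}\le5\varepsilon^2\int_{B_1}\frac{\dif x}{|x-y|}.
\end{equation}
Indeed, if $|y|\le2$, the first integral is at most $2\pi\varepsilon^2$ and the second is at least $4\pi/9$. If $|y|>2$, their ratio is at most $3\varepsilon^3$, because $|y|/2\le|x-y|\le3|y|/2$ on $B_1$.

Write $\rho u^2=f+g$ with $f=2\overline Mu^2$, and let $\psi=(4\pi|x|)^{-1}\star f>0$. By \eqref{kernel} and Fubini's theorem, $\int_{B_\varepsilon}\psi\le5\varepsilon^2\int_{B_1}\psi$. With \eqref{harnack} this gives
\[
\langle f,g\rangle=2\overline M\Big(\int_{B_1}u^2\psi-2\int_{B_\varepsilon}u^2\psi\Big)\ge2\overline M(1-10H^2\varepsilon^2)\int_{B_1}u^2\psi .
\]
Choose $\varepsilon$ with $10H^2\varepsilon^2<1$. Since $\langle g,g\rangle\ge0$, it follows that $D(u)>\langle f,f\rangle$.

On the other hand, $D(u(\cdot-z))\to\langle f,f\rangle$ as $|z|\to\infty$, by dominated convergence. For large $|z|$ we therefore have $G_\lambda(u(\cdot-z))<0$, while $J(u(\cdot-z))=m_\lambda$. This is a minimiser outside $\Nl$, which contradicts Lemma \ref{nehari}.
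\end{proof}

\end{document}
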